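# A short proof of the Volume Above Distance Below theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Perales and Sormani proved that on a closed oriented $m$-manifold, metrics $g_j\ge g_0$ with bounded diameters and $\operatorname{Vol}(g_j)\to\operatorname{Vol}(g_0)$ converge to $g_0$ in the intrinsic flat sense. We give a short, self-contained proof. We write down two distance preserving embeddings into a Banach space that are close in $L^1$, and join them by straight segments. A separate section shows that the same method removes the diameter bound and gives the optimal rate of convergence.

## 1. Introduction

Write $d_{\mathcal F}$ for the intrinsic flat distance of Sormani and Wenger [SW].

**Theorem 1** (Allen–Perales–Sormani [APS, Theorem 1.1]). *Let $M_0=(M^m,g_0)$ be a closed oriented smooth Riemannian manifold. Let $M_j=(M,g_j)$, where the $g_j$ are continuous Riemannian metrics, and let $F_j:M_j\to M_0$ be distance non-increasing $C^1$ diffeomorphisms. Suppose that*
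$$\operatorname{Diam}(M_j)\le D\qquad\text{and}\qquad \operatorname{Vol}(M_j)\to\operatorname{Vol}(M_0).$$
*Then $d_{\mathcal F}(M_j,M_0)\to0$. Thus $M_j\to M_0$ in the volume preserving intrinsic flat sense.*

The diameter bound implies that $M$ is connected. As in [APS], $M_j$ is oriented so that $F_j$ preserves orientation.

### Previous work

The proof in [APS] has three stages.

1. A theorem of Allen and Sormani [AS, Theorem 4.4] gives a subsequence whose distance functions converge almost everywhere. Its proof uses families of tubes foliated by geodesics, the avoidance of focal and cut points, and a covering and diagonal argument.
2. Egoroff's theorem and a series of measure estimates produce a "good set" of almost full volume on which the distances are uniformly close [APS, §4].
3. A length space is built by gluing $M_0$, a cylinder and $M_j$, the last along the good set. An analysis of curves shows that both manifolds embed in it with distances preserved, and the flat distance is estimated there [APS, §3].

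The extensions to manifolds with boundary by Allen–Perales [AP] and Allen–Bryden [AB] rest on these same stages and keep the diameter bound.

There is also an indirect approach to stability results of this kind. It combines Wenger's compactness theorem [W] and Sormani's Arzelà–Ascoli theorem [S] with Lipschitz–volume rigidity for integral current spaces. Such rigidity was proved by Basso–Creutz–Soultanis [BCS] and Del Nin–Perales [DP] for convex Euclidean targets, and by Züst [Z] for manifold targets. This approach moves the work into the structure theory of metric currents and gives no rate.

### What is new

Section 2 proves Theorem 1 in three short lemmas. The main new point is Lemma 3: if $g\ge g_0$ and $h\ge0$ is a continuous function with
$$d_g(x,y)-d_{g_0}(x,y)\le h(x)+h(y)\quad\text{for all }x,y,$$
then
$$d_{\mathcal F}\big((M,g),(M,g_0)\big)\le (m+1)\int_M h\,d\mathrm{vol}_g .$$
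A suitable $h$ is obtained by averaging the triangle inequality.

The proof needs no subsequences, tubes, cut locus analysis, Egoroff theorem, good set or glued space, and no compactness or rigidity theorem for currents. Beyond the definitions, it uses only textbook facts: the area formula, Liouville's theorem on the geodesic flow, Rademacher's theorem and Hadamard's determinant inequality.

Section 3, which is not needed for Theorem 1, refines the three lemmas to obtain the following result. To my knowledge it is also new.

**Theorem 2.** *Let $(M^m,g_0)$ be a closed connected oriented smooth Riemannian manifold. There is a constant $C=C(M,g_0)$ such that every continuous metric $g\ge g_0$ with $\varepsilon:=\operatorname{Vol}(M,g)-\operatorname{Vol}(M,g_0)\le1$ satisfies*
$$d_{\mathcal F}\big((M,g),(M,g_0)\big)\le C\,\varepsilon^{2/(m+1)}.$$
*No diameter bound is required. For every $m\ge2$ the exponent is optimal, already for a flat torus.*

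### Sources of the ideas

Lemma 1 is a standard integral-geometric argument, of the same kind as the Cheeger–Colding segment inequality [CC]. Comparing distances through a third point, as in Lemma 2, is also done in [APS, §4]. Lemma 3 combines Kuratowski's embedding (used for fillings by Gromov [G]), McShane's infimum formula [M], and the affine homotopy of currents [F, 4.1.9].

## 2. Proof of Theorem 1

### Definitions

We recall what is needed from [AK] and [SW]. An $n$-current $T$ in a complete metric space $Z$ acts on tuples $(w,\pi_1,\dots,\pi_n)$ of Lipschitz functions, with $w$ bounded. Its boundary is $\partial T(w,\pi_1,\dots,\pi_{n-1})=T(1,w,\pi_1,\dots,\pi_{n-1})$. Its mass $\mathbf M(T)$ is the least total mass of a Borel measure $\nu$ on $Z$ such that
$$|T(w,\pi_1,\dots,\pi_n)|\le\int_Z|w|\,d\nu\qquad\text{whenever all }\pi_i\text{ are 1-Lipschitz}.\tag{1}$$

Let $N$ be a compact oriented $n$-manifold and let $\Phi:N\to Z$ be Lipschitz. Then
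$$\Phi_\#[N](w,\pi_1,\dots,\pi_n)=\int_N(w\circ\Phi)\,d(\pi_1\circ\Phi)\wedge\dots\wedge d(\pi_n\circ\Phi)\tag{2}$$
is an integral current, with boundary $\Phi_\#[\partial N]$.

The distance $d_{\mathcal F}((M,g),(M,g_0))$ is the infimum of $\mathbf M(A)+\mathbf M(S)$ over all complete metric spaces $Z$, all distance preserving maps $\varphi:(M,g)\to Z$ and $\varphi_0:(M,g_0)\to Z$, and all integral currents $A,S$ in $Z$ with
$$\varphi_\#[M]-\varphi_{0\#}[M]=A+\partial S.\tag{3}$$

### Notation

A distance non-increasing $C^1$ map does not increase the length of tangent vectors. After replacing $g_j$ by the continuous metric $(F_j)_*g_j$, we may therefore assume that $F_j$ is the identity and $g_j\ge g_0$.

Fix a continuous metric $g\ge g_0$. Let $d,d_0$ be the distances and $\mu,\mu_0$ the volume measures of $g,g_0$. Geodesics, balls $B_r(x)$ and norms $|v|$ of tangent vectors refer to $g_0$. Put
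$$\varepsilon=\mu(M)-\mu_0(M),\qquad e(x,y)=d(x,y)-d_0(x,y)\ge0 .$$

Write $d\mu=(1+f)\,d\mu_0$. The eigenvalues of $g$ relative to $g_0$ are all at least $1$, so each is at most their product $(1+f)^2$. Hence
$$f\ge0,\qquad \int_M f\,d\mu_0=\varepsilon,\qquad |v|_g\le(1+f)\,|v|.\tag{4}$$

### Step 1: distances are close on average

**Lemma 1.** *We have $\displaystyle\iint_{M\times M} e\,d\mu_0\,d\mu_0\le C_0\,\varepsilon$, where $C_0$ depends only on $(M,g_0)$.*

*Proof.* For $v\in T_xM$ put $\bar f(v)=\int_0^1f(\exp_x tv)\,dt$. If $t\mapsto\exp_x tv$, $t\in[0,1]$, is a minimizing geodesic from $x$ to $y$, then by (4) its $g$-length is at most $d_0(x,y)+|v|\bar f(v)$. Thus
$$e(x,y)\le|v|\,\bar f(v).\tag{5}$$
Every $y$ is reached by such a $v$, with $|v|\le R:=\operatorname{Diam}(M,g_0)$. By compactness, the absolute value of the Jacobian of $\exp_x$ on $\{|v|\le R\}$ is at most some $K$ independent of $x$. The area formula therefore gives
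$$\int_M e(x,y)\,d\mu_0(y)\le K\int_{|v|\le R}|v|\,\bar f(v)\,dv .$$
The geodesic flow on $TM$ preserves $|v|$ and, by Liouville's theorem, the measure $dv\,d\mu_0(x)$. So when we integrate over $x$, we may replace $f(\exp_x tv)$ by $f(x)$ for each $t$. This gives
$$\iint e\,d\mu_0\,d\mu_0\le K\int_{|v|\le R}|v|\,dv\cdot\int_M f\,d\mu_0=C_0\,\varepsilon.\qquad\square$$

### Step 2: a pointwise bound

For $r>0$ let $b(r)=\inf_x\mu_0(B_r(x))$, which is positive by compactness.

**Lemma 2.** *For every $r>0$, the continuous function*
$$h(x)=r+\frac1{b(r)}\int_M e(x,z)\,d\mu_0(z)$$
*satisfies*
$$e(x,y)\le h(x)+h(y)\qquad\text{for all }x,y\in M.\tag{6}$$

*Proof.* The triangle inequality $d(x,y)\le d(x,z)+d(z,y)$ can be rewritten as
$$e(x,y)\le e(x,z)+e(y,z)+\big[d_0(x,z)+d_0(z,y)-d_0(x,y)\big].\tag{7}$$
For $z\in B_r(x)$ the bracket is at most $2r$. Average over $z\in B_r(x)$ with respect to $\mu_0$, and use $e\ge0$ to extend the integrals to $M$. $\square$

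### Step 3: the filling

**Lemma 3.** *If a continuous function $h\ge0$ satisfies (6), then*
$$d_{\mathcal F}\big((M,g),(M,g_0)\big)\le(m+1)\int_M h\,d\mu .$$

*Proof.* Define
$$k(x,p)=\min_{z\in M}\big\{d_0(x,z)+h(z)+d(z,p)\big\}.$$
This function is 1-Lipschitz in $x$ for $d_0$, and 1-Lipschitz in $p$ for $d$. It satisfies
$$|k(x,p)-d(x,p)|\le h(x).\tag{8}$$
Indeed, taking $z=x$ gives $k(x,p)\le d(x,p)+h(x)$. In the other direction, (6) gives, for every $z$,
$$d_0(x,z)+h(z)+d(z,p)\ge d(x,z)-h(x)+d(z,p)\ge d(x,p)-h(x).$$

Let $Z$ be the Banach space of pairs of continuous functions on $M$, normed by the larger of the two supremum norms. Define $\varphi,\varphi_0:M\to Z$ by
$$\varphi(x)=\big(d(x,\cdot),\,d_0(x,\cdot)\big),\qquad \varphi_0(x)=\big(k(x,\cdot),\,d_0(x,\cdot)\big).$$
We have $\sup_p|d(x,p)-d(y,p)|=d(x,y)$, and likewise for $d_0$. Since $d_0\le d$, the map $\varphi$ preserves the distance $d$. Since $k$ is 1-Lipschitz in $x$ for $d_0$, the map $\varphi_0$ preserves the distance $d_0$. By (8), $\|\varphi(x)-\varphi_0(x)\|\le h(x)$.

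Join the two embeddings by segments:
$$H(t,x)=(1-t)\,\varphi_0(x)+t\,\varphi(x),\qquad S=H_\#\big[[0,1]\times M\big].$$
The map $H$ is $h(x)$-Lipschitz in $t$, and 1-Lipschitz in $x$ for $d$. In particular it is Lipschitz, so $S$ is an integral current and (3) holds with $A=0$.

It remains to bound the mass of $S$. Let $\pi_0,\dots,\pi_m:Z\to\mathbb R$ be 1-Lipschitz. The functions $\pi_i\circ H$ are differentiable almost everywhere. In a frame consisting of $\partial_t$ and a $g$-orthonormal basis of $T_xM$, their Jacobian matrix has rows $(a_i,\xi_i)\in\mathbb R\times\mathbb R^m$ with $|a_i|\le h(x)$ and $|\xi_i|\le1$.

Expand the determinant along the first column. Each of the $m+1$ minors has absolute value at most $1$ by Hadamard's inequality, so the determinant has absolute value at most $(m+1)h(x)$. By (2), the current $S$ satisfies (1) with $\nu$ the image under $H$ of the measure $(m+1)h\,dt\,d\mu$. Hence $\mathbf M(S)\le(m+1)\int h\,d\mu$. $\square$

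### Conclusion

Suppose that $\operatorname{Diam}(M,g)\le D$, so that $e\le D$. Take $h$ from Lemma 2. By Lemma 1 and (4),
$$\int h\,d\mu=r\,\mu(M)+\frac1{b(r)}\iint e(x,z)\,(1+f(x))\,d\mu_0(z)\,d\mu_0(x)\le r\,\mu(M)+\frac{C_0+D\,\mu_0(M)}{b(r)}\,\varepsilon .$$
Apply this and Lemma 3 to $g=g_j$, with $r$ fixed. Since $\varepsilon\to0$ as $j\to\infty$,
$$\limsup_{j\to\infty}d_{\mathcal F}(M_j,M_0)\le(m+1)\,r\operatorname{Vol}(M_0).$$
As $r>0$ is arbitrary, Theorem 1 is proved. $\blacksquare$

## 3. Complement: the optimal rate, without a diameter bound

This section proves Theorem 2. We keep the notation above. The letters $c,C$ denote positive constants that depend only on $(M,g_0)$ and may change from line to line.

### 3.1. Removing the diameter bound

Under the hypotheses of Lemma 3, we claim that
$$d_{\mathcal F}\big((M,g),(M,g_0)\big)\le(m+3)\int\min(h,1)\,d\mu\le(m+3)\Big(\int h\,d\mu_0+\varepsilon\Big).\tag{9}$$
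The second inequality follows from (4). For the first, regard elements of $Z$ as functions on two disjoint copies of $M$, and truncate pointwise:
$$\psi(x)=\max\big\{\varphi_0(x)-1,\ \min\{\varphi(x),\ \varphi_0(x)+1\}\big\}.$$
Then $\psi$ is 1-Lipschitz for $d$, and $\|\psi-\varphi_0\|\le\min(h,1)$. As in Lemma 3, the segments from $\varphi_0$ to $\psi$ give an integral current $S$ with
$$\partial S=\psi_\#[M]-\varphi_{0\#}[M],\qquad \mathbf M(S)\le(m+1)\int\min(h,1)\,d\mu.$$
Thus (3) holds with $A=\varphi_\#[M]-\psi_\#[M]$. The 1-Lipschitz maps $\varphi$ and $\psi$ agree on the open set $\{h<1\}$, so (1), (2) and Hadamard's inequality give $\mathbf M(A)\le2\mu\{h\ge1\}$. This proves (9).

Together with Lemmas 1 and 2, inequality (9) already gives Theorem 1 for connected $M$ without the diameter bound.

### 3.2. The rate

We average (7) over a thin tube instead of a ball. Let
$$u(x)=\int_M\frac{e(x,z)}{d_0(x,z)^m}\,d\mu_0(z).$$
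The integrand is continuous off the diagonal and at most $(\max f)\,d_0(x,z)^{1-m}$, so $u$ is finite and continuous. Divide (5) by $d_0(x,y)^m=|v|^m$ and repeat the proof of Lemma 1. This gives
$$\int u\,d\mu_0\le K\varepsilon\int_{|v|\le R}|v|^{1-m}\,dv=C\varepsilon.\tag{10}$$

Fix $\theta\in(0,1]$ and points $x\ne y$. Put $\ell=d_0(x,y)$ and let $\gamma$ be a minimizing geodesic from $x$ to $y$. Let $E$ be the union of the open balls of radius $\theta\ell/6$ centred on the middle third of $\gamma$. Among these balls one can choose at least $1/\theta$ disjoint ones, so
$$\mu_0(E)\ge c\,\theta^{m-1}\ell^m.$$
The $d_0$-distances from a point of $E$ to $x$ and to $y$ lie in $[\ell/6,\ell]$. In particular $\int_E e(x,z)\,d\mu_0(z)\le\ell^m u(x)$, and likewise for $y$.

Let $\sigma(z)$ be the bracket in (7). At interior points of $\gamma$, the function $\sigma$ is smooth and vanishes together with its gradient. Since the sectional curvature of $g_0$ is bounded below, the Hessian comparison theorem gives $\operatorname{Hess}\sigma\le (C/\ell)\,g_0$ on $E$, in the barrier sense. Following radial geodesics from the centres of the balls, we obtain
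$$\sigma\le C(\theta\ell)^2/\ell\le C\theta^2\quad\text{on }E.$$

Averaging (7) over $E$ now shows that $h=C\theta^2+C\theta^{1-m}u$ satisfies (6). By (9) and (10),
$$d_{\mathcal F}\big((M,g),(M,g_0)\big)\le C\big(\theta^2+\theta^{1-m}\varepsilon+\varepsilon\big).$$
If $0<\varepsilon\le1$, take $\theta=\varepsilon^{1/(m+1)}$. If $\varepsilon=0$, then $g=g_0$ by (4). This proves the estimate in Theorem 2.

### 3.3. Optimality

Let $m\ge2$, let $(M,g_0)=\mathbb R^m/(100\mathbb Z)^m$, and write $x=(x_1,x')$. For small $\theta>0$ put
$$P=\{|x_1|\le\theta^2,\ |x'|\le\theta\}.$$
Let $g=(1+\beta)^2g_0$, where $\beta:M\to[0,1]$ is smooth, equal to $1$ on $P$, and supported in $2P$. Then $0<\varepsilon\le C\theta^{m+1}$. It suffices to show that $d_{\mathcal F}((M,g),(M,g_0))\ge c\theta^2$.

**Some non-Euclidean quadrilaterals.** Let $U$ be the ball of radius $1/10$ about $(1,1,0,\dots,0)$. For $x\in U$, let $x^*$ be $x$ with its second coordinate negated. Consider the parallelogram
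$$(p_1,p_2,p_3,p_4)=(x,\,x^*,\,-x,\,-x^*).$$
Its sides miss $2P$, so the $d$-distances between consecutive vertices are Euclidean.

We claim that $d(x,-x)\ge2|x|+c\theta^2$. A curve from $x$ to $-x$ of $g$-length less than $10$ stays in a Euclidean ball about $0$, and it meets $\{x_1=0\}$ at some point $q$. There are two cases.

- If $|q|\le\theta/2$, then $B_{\theta^2}(q)\subset P$. Lengths are doubled in $P$, so the curve has $g$-length at least $2|x|+\theta^2$.
- If $|q|>\theta/2$, then the distance from $q$ to the line $\mathbb Rx$ is at least $|q|\,x_1/|x|\ge\theta/4$. So the curve has length at least $2\sqrt{|x|^2+\theta^2/16}\ge2|x|+c\theta^2$.

The same bound holds for $x^*$. With indices taken mod $4$, the parallelogram law gives
$$d(p_1,p_3)^2+d(p_2,p_4)^2-\sum_{i=1}^4d(p_i,p_{i+1})^2\ge c\theta^2.\tag{11}$$
For any four points $q_i$ of Euclidean space, the corresponding expression equals $-|q_1-q_2+q_3-q_4|^2\le0$.

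**The two images are separated on average.** Take any $Z,\varphi,\varphi_0,A,S$ as in (3). Put
$$\rho=\min\{1,\operatorname{dist}(\cdot,\varphi_0(M))\},\qquad \delta=\sum_{i=1}^4\rho(\varphi(p_i)).$$
If $\delta<1$, there are points $q_i\in M$ with $|d_0(q_i,q_l)-d(p_i,p_l)|\le\delta$ for all $i,l$. They lie in a $g_0$-ball of radius $10$, which is isometric to a Euclidean ball. Comparing with (11) gives $\delta\ge c\theta^2$, and this bound is trivial if $\delta\ge1$. Integrating over $x\in U$ yields
$$\int_{B_2(0)}\rho\circ\varphi\,d\mu_0\ge c\theta^2.\tag{12}$$

**The mass bound.** Fix smooth functions $\chi\ge0$ and $\pi_1,\dots,\pi_m$ on $M$, independent of $\theta$, such that $\chi=1$ on $B_2(0)$, $\chi$ is supported in $B_3(0)$, and $\pi_i=x_i$ on $B_3(0)$. Since $d\ge d_0$, they are $C$-Lipschitz for $d$. Transfer them to $\varphi(M)$ and extend them to $Z$ with the same Lipschitz and supremum bounds [M].

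Evaluate (3) on $(\rho\chi,\pi)=(\rho\chi,\pi_1,\dots,\pi_m)$. Since $\rho$ vanishes on $\varphi_0(M)$, inequality (12) gives
$$c\theta^2\le\int_M(\rho\circ\varphi)\,\chi\,d\mu_0=A(\rho\chi,\pi)+S(1,\rho\chi,\pi)\le C\big(\mathbf M(A)+\mathbf M(S)\big).$$
Hence $d_{\mathcal F}((M,g),(M,g_0))\ge c\theta^2\ge c\,\varepsilon^{2/(m+1)}$. This completes the proof of Theorem 2. $\blacksquare$
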